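\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zd}{\Z^d}
\newcommand{\ov}{\overline}
\newcommand{\var}{\operatorname{var}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf Slow Growth of Linear Stochastic Evolutions\\
via a Renewal Inequality}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Linear stochastic evolutions are products of i.i.d.\ random matrices indexed
by $\zd$. They include path counts in oriented percolation and partition
functions of directed polymers. N.~Yoshida proved that, for $d=1,2$, the total
number of particles divided by its mean tends to zero, and that it does so
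exponentially fast for $d=1$. We give a short proof, which treats the two
dimensions together and gives exponential decay in both, under weaker
hypotheses. If $m_t$ is the square-root moment of the normalized total number,
then Jensen's and H\"older's inequalities show that $m_t^{-2}$ satisfies a
renewal inequality with kernel $cs^{-d/2}$. The theorem follows because this
kernel is not summable.
\end{abstract}

{\small
\noindent AMS subject classification: Primary 60K35; secondary 60K37, 82B26.\\
Key words and phrases: linear stochastic evolutions, slow growth phase,
directed polymers, fractional moments, renewal inequality.

\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our notation follows \cite{Yos08}. The symbol $|\cdot|$ denotes the
$\ell^1$-norm, both of points of $\mathbb{R}^d$ and of functions on $\zd$, and
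$(f*g)_x=\sum_y f_{x-y}g_y$. Sums over $x,y,z$ run over $\zd$. The expectation
of $X$ is $P[X]$, and $P[X:E]$ means $P[X{\bf 1}_E]$.

\subsection{An example: oriented site percolation}

Declare each site $(t,y)\in\{1,2,\dots\}\times\zd$ open with probability
$p\in(0,1)$, independently. Let $|N_t|$ count the nearest-neighbor walks
$0=x_0,x_1,\dots,x_t$ for which all of $(1,x_1),\dots,(t,x_t)$ are open, and
divide by the mean: $|\ov N_t|=(2dp)^{-t}|N_t|$. The second moment of this
variable solves a renewal equation,
\[
P[|\ov N_t|^2]=1+\frac{1-p}{p}\sum_{s=1}^t P(S_s=S'_s)\,P[|\ov N_{t-s}|^2],
\]
where $S,S'$ are independent simple random walks. For $d=1,2$ the kernel, which
is of order $s^{-d/2}$, is not summable, so the second moment grows
exponentially. This alone does not show that $|\ov N_t|$ is typically small.
We will see, however, that $m_t=P[|\ov N_t|^{1/2}]$ satisfies an inequality of
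the same form,
\begin{equation}\label{preview}
m_t^{-2}\ \ge\ c\sum_{s=1}^t s^{-d/2}\,m_{t-s}^{-2},\qquad c>0 .
\end{equation}
Thus $m_t^{-2}$ grows exponentially for the same reason, and $|\ov N_t|$ decays
exponentially.

\subsection{The linear stochastic evolution}

Let $A_t=(A_{t,x,y})_{x,y\in\zd}$, $t\ge1$, be i.i.d.\ random matrices with
non-negative integrable entries, and put $a_y=P[A_{1,0,y}]$. Throughout, we
assume that $|a|>0$ and that
\begin{align}
&\text{the columns $A_{1,\cdot,y}$, $y\in\zd$, are independent;}\label{col}\\
&\text{for some integer $r\ge1$, $A_{1,x,y}=0$ a.s.\ whenever $|x-y|>r$;}
\label{range}\\
&\text{the law of $(A_{1,x+z,y+z})_{x,y\in\zd}$ does not depend on $z\in\zd$.}
\label{shift}
\end{align}
All of this is contained in the standing assumptions of \cite{Yos08}. The
{\it linear stochastic evolution} is the sequence of row vectors
$N_t=N_0A_1\cdots A_t$, where $N_0\ge0$ is non-random and finitely supported.
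Since $P[|N_t|]=|N_0||a|^t$, we normalize:
\[
\ov a=a/|a|,\qquad \ov A_t=A_t/|a|,\qquad \ov N_t=N_0\ov A_1\cdots\ov A_t .
\]
The example above has $A_{t,x,y}={\bf 1}_{\{|x-y|=1\}}\eta_{t,y}$, with
$\eta_{t,y}$ the indicator that $(t,y)$ is open. Directed polymers in random
environment (DPRE) have
$A_{t,x,y}=(2d)^{-1}{\bf 1}_{\{|x-y|=1\}}e^{\beta\eta_{t,y}}$, with i.i.d.\
real $\eta_{t,y}$ and $\beta>0$.

\subsection{The result}

The normalized column sums $\sigma_{t,y}=\sum_x\ov A_{t,x,y}$ are i.i.d.\ with
mean one. Our only further hypothesis is that they are random:
\begin{equation}\label{random}
P(\sigma_{1,0}=1)<1 .
\end{equation}

\begin{theorem}\label{main}
Let $d=1,2$ and suppose \eqref{random}. Then there is a non-random $c>0$ such
that, as $t\to\infty$,
\[
P[|\ov N_t|^{1/2}]=O(e^{-ct})\qquad\text{and}\qquad
|\ov N_t|=O(e^{-ct})\quad\text{a.s.}
\]
\end{theorem}

\noindent{\bf Remarks: 1)} Theorem \ref{main} contains Yoshida's slow growth
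theorem \cite[Theorem 3.2.1]{Yos08}. That theorem gives, almost surely,
$|\ov N_t|=O(e^{-ct})$ for $d=1$ and $|\ov N_t|\to0$ for $d=2$. It assumes that
the entries have third moments and that, for some $\gamma>1$ and all summable
$\xi\ge0$,
\begin{equation}\label{cov}
\sum_yP[(\xi\ov A_1)_y^2]\ \ge\ \gamma\sum_y(\xi*\ov a)_y^2 .
\end{equation}
To see that \eqref{cov} implies \eqref{random}, suppose that $\sigma_{1,0}=1$
a.s., and let $\xi$ be the indicator of $[-n,n]^d$, $n>r$. Then the left-hand
side of \eqref{cov} is at most $(2n+2r+1)^d$ and the right-hand side is at
least $\gamma(2n-2r+1)^d$. This is impossible for large $n$.

\smallskip
\noindent{\bf 2)} The proof in \cite{Yos08} builds on
\cite[Chapter IX]{Lig85} and on the work \cite{CaHu02,CSY03,CoVa06} on DPRE.
It bounds the one-step loss of a fractional moment by the replica overlap,
using third moments, and bounds the overlap by restricting to a box and applying
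a large deviation estimate. It then solves a recursion, with a box chosen
separately for each dimension, to get subexponential decay. A block argument
improves this to exponential decay for $d=1$. Exponential decay for $d=2$ was
first proved by Lacoin \cite{Lac10} for DPRE, by change of measure and coarse
graining. Bertin \cite{Ber09} adapted that proof to linear stochastic evolutions
(we rely here on the accounts in \cite{Lac10,Yos10}). The later and sharper
results for DPRE in \cite{BeLa17,JuLa25,BCT25,BeCo26} also use a change of
measure or size-biasing. The proof below needs no spatial cutoff, large
deviations, block argument, change of measure or coarse graining, and no moments
of the entries beyond the first.

\smallskip
\noindent{\bf 3)} Two of our ingredients are old. That a fractional moment loses
a multiple of the overlap in one step, as in \eqref{overlap} below, is the basic
estimate of \cite{Lig85,CSY03,Yos08}; we include a short proof. Replacing
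independent factors one at a time is Lindeberg's device. What we believe to be
new is Lemma \ref{step} and the resulting inequality \eqref{preview}. Renewal
inequalities for fractional moments also occur for pinning models
\cite{DGLT09}, but there they come from the renewal structure of the model and
bound the moment itself.

\smallskip
\noindent{\bf 4)} The criteria of \cite{Yos08} that are relevant for $d\ge3$
(Lemma 2.1.1 for regular growth and Theorem 3.1.1 for slow growth) are short
moment computations, independent of the low-dimensional theorem. We do not
revisit them.

\medskip
Theorem \ref{main} is proved in section \ref{slow}. In section \ref{dual} we
deduce the low-dimensional results of \cite{Yos08} on the dual process and on
invariant measures.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Slow growth phase}\label{slow}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

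\subsection{A renewal inequality}

Replacing mean-one factors by $1$ increases a square-root moment. The following
lemma, proved in section \ref{pstep}, says by how much.

\begin{lemma}\label{step}
Let $\theta,q\in(0,1)$ and $\kappa=q(1-q)(1-\theta)^2/4$. For $y\in\zd$, let
$Z_y\ge0$ be a random variable and $E_y$ an event such that
\[
P[Z_y]=1,\qquad P(E_y)=q,\qquad Z_y\le\theta\ \text{ a.s.\ on }E_y .
\]
Let $w=(w_y)_{y\in\zd}$ be non-negative and random, with
$0<\sum_yP[\sqrt{w_y}]<\infty$. Suppose that $w$ and the pairs
$(Z_y,{\bf 1}_{E_y})$, $y\in\zd$, are mutually independent. Then
\[
P\Big[\Big(\sum_yw_yZ_y\Big)^{1/2}\Big]^{-2}\ \ge\
P\Big[\Big(\sum_yw_y\Big)^{1/2}\Big]^{-2}
+\kappa\Big(\sum_yP[\sqrt{w_y}]\Big)^{-2}.
\]
\end{lemma}

No independence among the $w_y$ is required.

Now suppose \eqref{random}. As $\sigma_{1,0}$ has mean one, we can fix
$\theta\in(0,1)$ such that $q=P(\sigma_{1,0}\le\theta^2)$ lies in $(0,1)$. Let
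$\kappa$ be as in the lemma, and define
\[
\xi_{0,x}=\theta^{|x|/(2r)},\qquad \xi_s=\xi_{s-1}*\ov a,\qquad
\ell_s=\sum_y\sqrt{\xi_{s,y}}<\infty .
\]
The reason for starting from this $\xi_0$, and not from a point mass, is that
\begin{equation}\label{flat}
\xi_{s,x'}\ge\theta\,\xi_{s,x}\qquad\text{whenever }|x-x'|\le2r .
\end{equation}
Indeed, this holds for $s=0$ and is preserved by convolution with $\ov a$.
Finally, let $m_t$ be the value of $P[|\ov N_t|^{1/2}]$ for the initial state
$N_0={\bf 1}_{\{0\}}$. For this initial state $P[|\ov N_t|]=1$, so $0<m_t\le1$.

\begin{proposition}\label{renewal}
Suppose \eqref{random}. Then, in any dimension,
\[
m_t^{-2}\ \ge\ \kappa\sum_{s=1}^t\ell_s^{-2}\,m_{t-s}^{-2},\qquad t\ge1 .
\]
\end{proposition}
Proof: We fix $t$ and replace $\ov A_1,\dots,\ov A_t$ by their means, one at a
time and in this order. For $0\le s\le t$, set
\[
u_{s,y}=\sum_z(\ov A_{s+1}\cdots\ov A_t)_{y,z},\qquad
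G_s=P\Big[\Big(\sum_y\xi_{s,y}u_{s,y}\Big)^{1/2}\Big],
\]
with $u_{t,y}=1$. By \eqref{shift}, $P[\sqrt{u_{s,y}}]=m_{t-s}$ for every $y$.
For $1\le s\le t$, we apply Lemma \ref{step} to
\[
w_y=\xi_{s,y}u_{s,y},\qquad
Z_y=\frac{(\xi_{s-1}\ov A_s)_y}{\xi_{s,y}},\qquad
E_y=\{\sigma_{s,y}\le\theta^2\}.
\]
The pair $(Z_y,{\bf 1}_{E_y})$ depends only on column $y$ of $A_s$, and $w$
depends only on $A_{s+1},\dots,A_t$. This gives the required independence, and
clearly $P[Z_y]=1$ and $P(E_y)=q$. If $|x-y|\le r$, then \eqref{flat} gives
$\xi_{s,y}=\sum_z\ov a_z\,\xi_{s-1,y-z}\ge\theta\,\xi_{s-1,x}$. Hence
$Z_y\le\sigma_{s,y}/\theta$, which is at most $\theta$ on $E_y$. Since
\[
\sum_yw_yZ_y=\sum_x\xi_{s-1,x}u_{s-1,x}\qquad\text{and}\qquad
\sum_yP[\sqrt{w_y}]=\ell_s\,m_{t-s},
\]
the lemma reads
\[
G_{s-1}^{-2}\ \ge\ G_s^{-2}+\kappa\,\ell_s^{-2}\,m_{t-s}^{-2}.
\]
Sum over $s=1,\dots,t$, and note that $G_0\ge m_t$ because $\xi_{0,0}=1$.
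\qed

\subsection{Proof of Theorem \ref{main}}

We first check that
\begin{equation}\label{spread}
\ell_s^2=O(s^{d/2}).
\end{equation}
Let $v=\sum_xx\,\ov a_x$ and $g_y=1+s^{-2}|y-sv|^4$. The probability vector
$\xi_s/|\xi_0|$ is the law at time $s$ of a random walk with bounded steps of
mean $v$, whose starting point has exponential tails. The fourth moment of the
centered walk is $O(s^2)$, so $\sum_y\xi_{s,y}g_y=O(1)$. Grouping the sites
according to the integer part $k$ of $|y-sv|/\sqrt s$, we also have
\[
\sum_y\frac1{g_y}\le Cs^{d/2}\sum_{k\ge0}\frac{(k+1)^d}{1+k^4}=O(s^{d/2}).
\]
Now \eqref{spread} follows from the Schwarz inequality
$\ell_s^2\le(\sum_y\xi_{s,y}g_y)(\sum_y1/g_y)$.

Since $d\le2$, \eqref{spread} allows us to choose $n$ with
$\kappa\sum_{s=1}^n\ell_s^{-2}\ge2$. By Proposition \ref{renewal},
\[
m_t^{-2}\ge2\min_{1\le s\le n}m_{t-s}^{-2}\qquad\text{for }t\ge n .
\]
As $m_t\le1$ for all $t$, induction gives $m_t^{-2}\ge2^{\lfloor t/n\rfloor}$.
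For a general initial state, subadditivity of the square root and \eqref{shift}
then give
\[
P[|\ov N_t|^{1/2}]\le m_t\sum_x\sqrt{N_{0,x}}=O(e^{-ct}),\qquad
c=\frac{\ln2}{2n}.
\]
Therefore $\sum_te^{ct/2}|\ov N_t|^{1/2}$ has finite expectation, and so
$e^{ct}|\ov N_t|\to0$ a.s.
\qed

\subsection{Proof of Lemma \ref{step}}\label{pstep}

We begin by showing that, for a non-random probability vector $\rho$,
\begin{equation}\label{overlap}
P\Big[\Big(\sum_y\rho_yZ_y\Big)^{1/2}\Big]\le1-\frac\kappa2\sum_y\rho_y^2 .
\end{equation}
Condition on all the indicators ${\bf 1}_{E_y}$. By Jensen's inequality, the
left-hand side is at most $P[\sqrt V]$, where $V=\sum_y\rho_yY_y$ and
$Y_y=P[Z_y\,|\,{\bf 1}_{E_y}]$. The $Y_y$ are independent with mean one. Each is
at most $\theta$ on $E_y$, and equals a constant not exceeding $1/(1-q)$ off
$E_y$. Thus $V\le1/(1-q)$ and $\var(Y_y)\ge q(1-\theta)^2$, so that
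\[
2-2P[\sqrt V]=P\bigg[\frac{(V-1)^2}{(\sqrt V+1)^2}\bigg]
\ge\frac{1-q}4\var(V)\ge\kappa\sum_y\rho_y^2 .
\]
This proves \eqref{overlap}.

Next, let $X=\sum_yw_y$ and
\[
G=P[\sqrt X],\qquad H=\sum_yP[\sqrt{w_y}],\qquad
D=\sum_yP[w_y^2X^{-3/2}:X>0].
\]
Note that $0<G\le H<\infty$. Writing $\sqrt X=\sum_yw_yX^{-1/2}$ on $\{X>0\}$,
and using H\"older's inequality for the sum and the expectation together, we get
\[
G=\sum_yP\Big[\big(w_y^2X^{-3/2}\big)^{1/3}\big(\sqrt{w_y}\big)^{2/3}:X>0\Big]
\le D^{1/3}H^{2/3}.
\]
We now condition on $w$ and apply \eqref{overlap} with $\rho=w/X$ on $\{X>0\}$:
\[
0<P\Big[\Big(\sum_yw_yZ_y\Big)^{1/2}\Big]\le G-\frac\kappa2D
\le G\Big(1-\frac{\kappa G^2}{2H^2}\Big).
\]
Raise this to the power $-2$ and use $(1-x)^{-2}\ge1+2x$ for $0\le x<1$. The
resulting lower bound is $G^{-2}+\kappa H^{-2}$, as claimed.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
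\section{Dual processes}\label{dual}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Slow growth and invariant measures}

The normalized {\it dual process} is the sequence of column vectors
$\ov M_t=\ov A_t\cdots\ov A_1M_0$, with $M_0\ge0$ non-random and finitely
supported. In \cite{Yos08} it needs its own one-step estimate. With exponential
decay available in both dimensions, it can be read off from Theorem \ref{main}.

\begin{corollary}\label{cordual}
Let $d=1,2$ and suppose \eqref{random}.
\begin{description}
\item[a)] There is a non-random $c>0$ such that $|\ov M_t|=O(e^{-ct})$ a.s.
\item[b)] Let $\nu$ be an invariant distribution for the Markov chain
$\eta\mapsto\eta\ov A_t$ on $[0,\infty)^{\zd}$, with
$K=\sup_x\int\sqrt{\eta_x}\,d\nu(\eta)<\infty$. Then $\nu$ is concentrated on
the zero configuration.
\end{description}
\end{corollary}
Proof: Put $b_t=\sum_xP[(\ov A_1\cdots\ov A_t)_{x,y}^{1/2}]$, which does not
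depend on $y$. Only $|x-y|\le rt$ contributes, and an entry is at most its row
sum. Hence
\begin{equation}\label{bt}
b_t\le(2rt+1)^d\,m_t ,
\end{equation}
and $b_t$ decays exponentially by Theorem \ref{main}.

a): The products $\ov A_t\cdots\ov A_1$ and $\ov A_1\cdots\ov A_t$ have the same
law. Thus $P[|\ov M_t|^{1/2}]\le b_t\sum_y\sqrt{M_{0,y}}$, and we conclude as
for $\ov N_t$.

b): By invariance and subadditivity of the square root,
$\int\sqrt{\eta_y}\,d\nu(\eta)\le Kb_t$ for all $y$ and $t$. Let $t\to\infty$.
\qed

\noindent{\bf Remarks: 1)} Part a) contains \cite[Theorem 4.2.2]{Yos08}. Part b)
contains the conclusion of \cite[Theorem 4.1.3 b)]{Yos08} for $d=1,2$, and does
not require $\nu$ to be shift-invariant.

\smallskip
\noindent{\bf 2)} Condition \eqref{random} cannot be weakened in Theorem
\ref{main}. If it fails, then $|\ov M_t|=|M_0|$ for all $t$. Taking
$M_0={\bf 1}_{\{0\}}$ gives $b_t\ge1$, and \eqref{bt} shows that
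$m_t\ge(2rt+1)^{-d}$.

\end{document}
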